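\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\s}{\mathsf s}
\newcommand{\e}{\mathrm e}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Sym}{Sym}

\title{Critical rank two approximations of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Eckart--Young theorem counts the critical points of the distance from a general matrix to the matrices of a given rank. For tensors this count has been known in rank one. We determine it in rank two, by giving an explicit formula for the Euclidean distance degree, in the Frobenius norm, of the secant variety of every Segre--Veronese variety. We finish with closed expressions for symmetric tensors and for $2\times\cdots\times2$ tensors.
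\end{abstract}

\maketitle

\section{Introduction}

Approximating a tensor by a sum of few rank one tensors is a basic task in signal processing, statistics and quantum physics. The standard algebraic measure of its difficulty is the number of complex critical points of the squared Frobenius distance from a general tensor to the variety of tensors of bounded rank. This number is the \emph{Euclidean distance degree}, or \emph{ED degree} \cite{DHOST}. It bounds the number of local minima on the smooth locus.

For matrices the answer is classical. The critical rank $r$ approximations of a general $m\times m'$ matrix, $m\le m'$, are obtained by keeping $r$ terms of its singular value decomposition. Hence there are $\binom mr$ of them.

For tensors of higher order the case of rank one is well understood. Cartwright and Sturmfels \cite{CS} counted the eigenvectors of a symmetric tensor, and Friedland and Ottaviani \cite{FO} found the ED degree of every Segre--Veronese variety. Beyond rank one there is no singular value decomposition, and a best approximation need not exist \cite{dSL}. The critical points lie in a common linear space \cite{OT,DOT}, but this does not tell us their number. Ottaviani, Spaenlehauer and Sturmfels \cite{OSS} computed values for small symmetric formats. To our knowledge, no formula valid in all formats was known for any rank $r\ge2$.

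In this article we solve the problem for $r=2$. Theorem~\ref{main} gives the ED degree of the secant variety of every Segre--Veronese variety as a sum of coefficients of explicit rational functions. It covers ordinary, symmetric and partially symmetric tensors. Corollaries~\ref{sym} and~\ref{qubit} give closed expressions in two families. For instance, a general ternary form of degree $d\ge3$ has $(5d^4-16d^3+8d^2+d+2)/2$ critical rank two approximations, and a general $2\times2\times2\times2$ tensor has $244$.

We start from the theorem of Maxim, Rodriguez and Wang \cite{MRW}, which writes an ED degree as an Euler characteristic weighted by the local Euler obstruction; the smooth case is due to Aluffi and Harris \cite{AH}. Related methods were used for toric varieties \cite{MT,HS}, for the likelihood geometry of rank two matrices \cite{RW}, and to compare special and general quadratic forms \cite{MRW2}. Two difficulties remain in our case: the secant variety is singular, and it is far from transversal to the isotropic quadric. We treat both with cumulants. For the first we use the toric charts of Khadam, Micha\l ek and Zwiernik \cite{KMZ}, which build on \cite{SZ,MOZ}. For the second we read the Gram matrix of two colliding vectors as a moment sequence. Tensor product then becomes convolution, and the local invariants we need are found by M\"obius inversion.

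Section~\ref{s2} recalls the topological tools. In Section~\ref{s3} we compute the Euler obstruction of the secant variety and express it through secant and tangent lines; see Proposition~\ref{dec}. Section~\ref{s4} treats pairs of rank one tensors, Section~\ref{s5} treats tangent spaces, and Section~\ref{s6} describes what happens when the two summands collide. Section~\ref{s7} contains the formula and examples.

\section{Tensors, Euler characteristics and Chern classes}\label{s2}

\subsection{The Frobenius form}
Fix positive integers $a_j,b_j$ for $j\in[k]=\{1,\dots,k\}$. For $K\subseteq[k]$ put $a(K)=\sum_{j\in K}a_j$ and $b(K)=\sum_{j\in K}b_j$. We write $n=b([k])$ and exclude matrices by assuming $a([k])\ge3$. Let $V_j=\C^{b_j+1}$ carry the standard bilinear form, and let $V=\bigotimes_j\Sym^{a_j}V_j$. For $x=(x_1,\dots,x_k)$ put $x^\ba=\bigotimes_jx_j^{a_j}$. The \emph{Frobenius form} on $V$ is defined by
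\[
\langle x^\ba,y^\ba\rangle=\prod_j\langle x_j,y_j\rangle^{a_j}.
\]
In all these spaces we write $q(x)=\langle x,x\rangle$. Let $Q_j\subset\PP V_j$ be the isotropic quadric, and let $S(x)=\{j:q(x_j)=0\}$. Near an isotropic point we use coordinates in which $q=x_0x_\infty+q'(x')$, where $q'$ is nondegenerate in $b_j-1$ variables.

The points $[x^\ba]$ form the Segre--Veronese variety $X\subset\PP V$. Its secant variety $\sigma$ has dimension $2n+1$. The ED degree of a variety $Y\subseteq\PP V$ is the number of critical points of $p\mapsto q(T-p)$ on the smooth locus of the cone over $Y$, for general $T\in V$. We denote the ED degrees of $X$ and $\sigma$ by $N_1$ and $N_2$.

For a constructible function $\phi$ let $\chi(\phi)$ be its integral with respect to the Euler characteristic. If $\phi$ is defined on $\PP V$, let $\e(\phi)$ be its integral over the complement of the union of $\{q=0\}$ and a general hyperplane.

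\begin{thm}[\cite{MRW}]\label{mrw}
The ED degree of an irreducible variety $Y\subseteq\PP V$ equals $(-1)^{\dim Y}\e(\Eu_Y)$, where $\Eu_Y$ is the local Euler obstruction.
\end{thm}

Thus $N_2=-\e(\Eu_\sigma)$. We put $e_1=\e(1_X)=(-1)^nN_1$, and we let $e_0$ be the Euler characteristic of $X$ minus a general hyperplane.

\subsection{Constructible functions}
Let $c_*(\phi)$ be the Chern--Schwartz--MacPherson class of $\phi$. On a smooth variety $M$ put $\s(\phi)=c_*(\phi)/c(TM)$. Let $g$ be a section of a line bundle, whose class we denote by $[g]$. The \emph{nearby function} $\Psi_g\phi$ assigns to a point of $\{g=0\}$ the integral of $\phi$ over the Milnor fiber of $g$. The \emph{vanishing function} is $\Phi_g\phi=\Psi_g\phi-1_{g=0}\,\phi$. We use the following facts.

\begin{enumerate}
\item[(C1)] The map $c_*$ is linear and commutes with proper pushforward. On a complete variety $\int c_*(\phi)=\chi(\phi)$, and on a smooth variety $c_*(1)=c(TM)$ \cite{Mac}.
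\item[(C2)] The class $\s$ commutes with pullback by maps transversal to a Whitney stratification for $\phi$. If $\phi$ and $\phi'$ have transversal stratifications, then $\s(\phi\phi')=\s(\phi)\s(\phi')$ \cite{Sch}. In particular, removing a general member $H$ of a free linear system divides $c_*(\phi)$ by $1+H$.
\item[(C3)] The operator $\Psi_g$ commutes with proper pushforward and smooth pullback, and $[g]\,c_*(1_{g\ne0}\phi)=c_*(\Psi_g\phi)$. Equivalently,
\[
(1+[g])\,c_*(1_{g\ne0}\phi)=c_*(\phi)+c_*(\Phi_g\phi).
\]
This is Verdier specialization \cite{Ver}. For an arbitrary line bundle it follows by resolving to a normal crossing divisor $D=\bigcup D_i$, where it combines A'Campo's formula with the identity $D_i\,c(TM(-\log D))=c_*(1_{D_i\setminus\bigcup_{l\ne i}D_l})$.
\item[(C4)] For sums of functions in separate variables, $-\Phi$ is multiplicative \cite{Mas}. If $g$ and $\phi$ are weighted homogeneous with positive weights, then $-\Phi_g\phi(0)=\chi(1_{g=0}\phi)-\chi(1_{g=1}\phi)$. This number is $(-1)^r$ for a quadratic form of rank $r$, it is $-1$ for the coordinate on a punctured line, and it is $0$ for the coordinate on a line.
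\item[(C5)] If a circle fixes a point and preserves $g$ and $\phi$, and $\phi$ vanishes on the fixed locus, then $\Psi_g\phi=\Phi_g\phi=0$ at that point.
\end{enumerate}

We abbreviate $\Phi_g1$ to $\Phi_g$. For a set $I$ of sections, $1_I$ is the indicator function of the locus where none of them vanishes.

\begin{lem}\label{tri}
Let $A,B,C$ be sections of a line bundle of class $f$ on a smooth variety. Suppose that their divisors have no common components and that their union has simple normal crossings. Let $F=A+B+C$, and let $\Phi'$ be the restriction of $\Phi_F$ to the complement of $\{A=B=C=0\}$. Then
\[
\s(1_{F\ne0})=\sum_{\emptyset\ne I\subseteq\{A,B,C\}}(-1-f)^{|I|-1}\,\s(1_I)+\frac{\s(\Phi')}{1+f}.
\]
\end{lem}

\begin{proof}
By (C4), $\Phi_F=\Phi_A\Phi_B\Phi_C+\Phi'$. By (C3), $\s(\Phi_A)=(1+f)\s(1_{A\neq0})-1$, and likewise for $B$, $C$ and $F$. Now expand the product using (C2).
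\end{proof}

\section{The secant variety and its Euler obstruction}\label{s3}

Let $K\subseteq[k]$ satisfy $a(K)=2$, so that $K=\{i,j\}$ with $a_i=a_j=1$, or $K=\{i\}$ with $a_i=2$. Let $\Sigma_K\subset\sigma$ consist of the tensors $M\otimes\bigotimes_{l\notin K}x_l^{a_l}$, where $M$ is a matrix, respectively a symmetric matrix, of rank at most two. In these two cases we put
\[
\nu_K=\min(b_i,b_j),\quad\lambda_K=1+|b_i-b_j|\qquad\text{and}\qquad
\nu_K=\tfrac12(1-(-1)^{b_i}),\quad\lambda_K=(-1)^{b_i}.
\]
We also put
\[
\mu_K=\max\big(0,\,|K|+1-n+b(K)\big),\qquad
\delta=\max\big(\{0\}\cup\{2b_j-n:a_j=1\}\big).
\]

Let $P\subset\mathbb R^n$ be the polytope defined by
\[
m_{j,i}\ge0,\qquad r_j:=a_j-\sum_{i=1}^{b_j}m_{j,i}\ge0,\qquad r_0:=\sum_{j,i}m_{j,i}-2\ge0.
\]
Let $W$ be its projective toric variety. For $a(K)=2$ let $W_K\subset W$ correspond to the face on which $m_{j,i}=0$ for all $j\notin K$.

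\begin{thm}[{\cite[Sections 2 and 3]{KMZ}}]\label{kmz}
The polytope $P$ is a normal lattice polytope of dimension $n$. Cumulant coordinates identify a neighborhood of any point of $\sigma$ with the product of $\C^n$ and the affine cone over $W$.
\end{thm}

The parametrization in \cite{KMZ} shows that $X$ corresponds to the vertex of this cone, and $\Sigma_K$ to the cone over $W_K$. The Euler obstruction at the vertex of the cone over any projective variety $W'$ is the integral of $\Eu_{W'}$ over the complement of a general hyperplane $H$ \cite{BLS}. Below we use that $\PP^{r-1}\times\PP^{r'-1}\setminus H$ has Euler characteristic $\min(r,r')$, and that the complement of a projective quadric of rank $r$ has Euler characteristic $\frac12(1-(-1)^r)$. In particular $\chi(W_K\setminus H)=\nu_K$.

\begin{lem}\label{eu}
The function $\Eu_\sigma$ equals $|K|+1-\mu_K$ on $\Sigma_K\setminus X$. On $X$ it equals
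\[
e_0+\tfrac12-\tfrac32(-1)^{n-\delta}+\sum_{a_j=1}b_j-\delta-\sum_{a(K)=2}\mu_K\nu_K .
\]
At all other points of $\sigma$ it equals $1$.
\end{lem}

\begin{proof}
Consider a face of $P$. If $r_0$ does not vanish on it, then locally $P$ is a product of simplices, and $W$ is smooth along the orbit. Otherwise let $K$ be the set of $j\in[k]$ such that $r_j$ vanishes on the face. Then $a(K)\le2$. If $a(K)\le1$, the active inequalities are part of a lattice basis, and $W$ is again smooth. If $a(K)=2$, the only relation among them is $r_0+\sum_{j\in K}r_j=\sum_{j\notin K,\,i}m_{j,i}$. The transversal singularity is then the cone over $\PP^{|K|}\times\PP^{n-b(K)-1}$. This gives the values outside $X$, and shows that the value on $X$ is
\begin{equation}\label{vertex}
\chi(W\setminus H)+\sum_{a(K)=2}(|K|-\mu_K)\nu_K.
\end{equation}

Let $g$ be a general polynomial with exponents in $P$. It defines a hyperplane section of $X$ that is singular at the origin $x$. Let $X_K\subseteq X$ consist of the points that agree with $x$ outside $K$. By Bertini's theorem, the singular points of $\{g=0\}$ other than $x$ lie on the spaces $X_{\{j\}}$ with $a_j=1$. Along such a space $g=\sum\ell_iz_i+O(z^2)$, where the $z_i$ are the $n-b_j$ remaining coordinates and the $\ell_i$ are general linear forms vanishing at $x_j$. The same applies to the quadratic part $g_2$ of $g$. Hence $g_2$ has rank $n-\delta$, the singular locus is a linear space $\PP^\delta$, and the transversal Hessian is nondegenerate along it. By (C3) and (C4),
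\[
\chi(X\setminus\{g=0\})=e_0-(-1)^{n-\delta}.
\]

Let $W_0\subset W$ correspond to the face $r_0=0$. The torus orbits of $W\setminus W_0$ are those of $X\setminus\bigcup_{a(K)\le2}X_K$. The polynomial $g$ vanishes on $X_K$ when $a(K)\le1$. When $a(K)=2$, the set $X_K\setminus\{g=0\}$ is an affine bundle over $W_K\setminus H$. Therefore
\[
\chi(W\setminus(W_0\cup H))=e_0-(-1)^{n-\delta}-\sum_{a(K)=2}\nu_K.
\]
The variety $W_0$ contains a copy of $\PP^{b_j-1}\times\PP^{n-b_j-1}$ for each $j$ with $a_j=1$. Two of these meet in $W_{\{i,j\}}$, and no three meet. The remaining orbits of $W_0$ are those of $\PP(T_xX)$ outside the subspaces $\PP(T_xX_K)$ with $|K|=a(K)\le2$. In each of these subspaces $\{g_2\ne0\}$ has Euler characteristic zero. Therefore
\[
\chi(W_0\setminus H)=\tfrac12\big(1-(-1)^{n-\delta}\big)+\sum_{a_j=1}\min(b_j,n-b_j)-\sum_{|K|=a(K)=2}\nu_K.
\]
The sum of the minima is $\sum_{a_j=1}b_j-\delta$. Substituting into \eqref{vertex} finishes the proof.
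\end{proof}

Let $\J\subset\PP(V\oplus V)$ be the $\PP^1$-bundle over $X\times X$ formed by the points $[\alpha x^\ba,\beta y^\ba]$. The sum $\alpha x^\ba+\beta y^\ba$ defines a rational map $\J\dashrightarrow\sigma$, whose base scheme $Z$ is isomorphic to $X$. Let $\mathbf j$ be the pushforward to $\sigma$ of the indicator function of $\{\alpha\beta\ne0\}\setminus Z$.

For nonempty $K\subseteq[k]$ let $\widehat T_K$ be the vector bundle on $X$ whose fiber consists of the tensors
\begin{equation}\label{tangent}
p=\frac{d}{dt}\Big|_{t=0}(x+tv)^\ba,\qquad v_j\in V_j,\quad v_j=0\text{ for }j\notin K.
\end{equation}
Let $\mathbf t_K$ be the pushforward to $\sigma$ of the constant function $1$ on $\PP\widehat T_K$.

\begin{prop}\label{dec}
We have
\[
2\Eu_\sigma=\mathbf j+2\,\mathbf t_{[k]}-\sum_{a(K)=2}\mu_K(\mathbf t_K-\lambda_K1_X)+\big(2e_0-3(-1)^{n-\delta}-2\delta\big)1_X.
\]
\end{prop}

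\begin{proof}
A point $p\in\sigma\setminus X$ lies in the span of a subscheme of $X$ of length two. The flattenings of $p$ determine the set $K$ of factors in which this subscheme is not constant, and also its span in every factor. We have $a(K)\ge2$.

If $a(K)\ge3$, the subscheme is unique. Indeed, by grouping factors this reduces to the uniqueness for concise $2\times2\times2$ tensors. Thus $(\mathbf j,\mathbf t_{[k]})$ equals $(2,0)$ or $(0,1)$ at $p$.

If $a(K)=2$, we are decomposing a matrix of rank two. For $|K|=2$ its ordered decompositions are parametrized by pairs of distinct points of $\PP^1$, and its points of tangency by $\PP^1$. For $|K|=1$ the decompositions are parametrized by $\C^*$, and there are two points of tangency. Thus $\mathbf j=2|K|-2$ and $\mathbf t_{[k]}=\mathbf t_K=2$.

Finally let $p\in X$. The decompositions with $[x]=[y]$ form a line minus three points. All others lie on lines of $X$ through $p$, and contribute zero. Thus $\mathbf j=-1$. Moreover $\mathbf t_K=1+\sum_{j\in K,\,a_j=1}b_j$, which is $\lambda_K+2\nu_K$ when $a(K)=2$. In each case the identity follows from Lemma~\ref{eu}.
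\end{proof}

\section{Pairs of rank one tensors}\label{s4}

Let $h_j$ be the hyperplane class of $\PP V_j$, so $h_j^{b_j+1}=0$, and let $L=\sum a_jh_j$. Primes denote the same classes on a second copy of $X$. Then $\int$ extracts the coefficient of $\prod h_j^{b_j}$, and $\iint$ that of $\prod(h_jh_j')^{b_j}$. Put
\[
c_j=\frac{(1+h_j)^{b_j+1}}{1+2h_j},\qquad
\gamma_j=\frac{c_jc_j'}{1+h_j+h_j'},\qquad
\eta_j=\frac{2(-1)^{b_j}h_jc_j}{1+2h_j}\sum_{i=0}^{b_j}h_j^i\,(h_j')^{b_j-i}.
\]
Note that $c_*(1_{\PP V_j\setminus Q_j})=c_j$ and $c_*(1_{Q_j})=2h_jc_j$, so that $e_1=\int\prod c_j/(1+L)$. With $\rho=\prod(1+2h_j)$ we define
\begin{equation}\label{M}
\mathcal M=\iint\frac{(\rho+\rho'+\rho\rho')\prod_j\gamma_j+\sum_{S\subseteq[k]}\big(1+\sum_{j\in S}a_j(1+2h_j)\big)^2\prod_{j\in S}\eta_j\prod_{j\notin S}\gamma_j}{(1+L)(1+L')}.
\end{equation}

We first study one factor, and drop the index $j$. The Gram vector $G=(q(x),q(y),\langle x,y\rangle)$ is a section of $\mathcal G=\mathcal O(2,0)\oplus\mathcal O(0,2)\oplus\mathcal O(1,1)$ on $\PP^b\times\PP^b$. Let $\pi:\PP\mathcal G\to\PP^b\times\PP^b$ be the bundle of lines, with fiber coordinates $[A:B:C]$. Let $\overline\Gamma\subset\PP\mathcal G$ be the locus where the line contains $G$. On it $G=D\cdot(A,B,C)$ for a section $D$ of $\mathcal O(-1)$. We put $\Gamma=\{D\ne0\}\subset\overline\Gamma$.

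\begin{lem}\label{gram}
Locally $(\overline\Gamma,\Gamma)$ is the product of another pair with an affine space, whose coordinates are those of $A,B,C$ that vanish at the given point. For $I\subseteq\{A,B,C\}$ and $0\le m<|I|$, the class $\pi_*\big([D]^mc_*(1_I1_\Gamma)\big)$ is the sum of the following two terms:
\begin{enumerate}
\item if $m=0$, the product of $\gamma$ with those of $1+2h$, $1+2h'$, $1+h+h'$ that correspond to coordinates outside $I$;
\item if $|I|=3$, the class $(1+2h)^m\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
The Gram map is a submersion at pairs of independent vectors. At a non-isotropic point of the diagonal no entry of $G$ vanishes. It remains to consider the isotropic diagonal, which we identify with $Q$. In the chart $x_0=y_0=1$, the functions $q(x)$, $q(y)$, $x'$ and $v'=y'-x'$ are coordinates, and
\begin{equation}\label{polar}
2\langle x,y\rangle=q(x)+q(y)-q'(v').
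\end{equation}
Hence $\overline\Gamma$ is given by $D\ell=q'(v')$, where $\ell=A+B-2C$. Where $\ell\ne0$ we absorb it into $D$. Where $\ell=0$, at most one of $A,B,C$ vanishes, and it is independent of $\ell$. This proves the first claim.

Let $m=0$. Any two entries of $G$ define transversal divisors, and so do all three away from $Q$. By \eqref{polar} and (C4), the vanishing function of $\langle x,y\rangle$ on $\{q(x)q(y)\ne0\}$ is $(-1)^b1_Q$. Its class is $(1+2h)\eta$, and (C3) gives the formula.

Let $m\ge1$. By (C3) we must push forward $[D]^{m-1}c_*(1_I\Psi_D1_\Gamma)$. Over $Q$, the Milnor fiber of $D$ is that of $q'$ if $\ell\ne0$, and is contractible if $\ell=0$. Therefore
\[
\Psi_D1_\Gamma=1_{\pi^{-1}\{G=0\}}+(-1)^b\,1_{Q\times\{\ell\ne0\}}.
\]
In the first term, the factor not pulled back from the base has degree at most $(m-1)+(3-|I|)\le1$ in $[D]$. So it pushes forward to zero. On $Q\times\PP^2$ we have $[D]=2h-z$, where $z$ is the hyperplane class of $\PP^2$. The second term thus gives $(1+2h)\eta\int_{\PP^2}(2h-z)^{m-1}(1+z)^{2-|I|}$. This is $0$ for $|I|=2$ and $(1+2h)^m\eta$ for $|I|=3$.
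\end{proof}

Let $H$ be the hyperplane class of $\J$, and let $U\subset\J$ be defined by $\alpha\beta\ne0$ and $q(\alpha x^\ba+\beta y^\ba)\ne0$. Put $\varepsilon=1$ if all $b_j$ are even, and $\varepsilon=0$ otherwise.

\begin{prop}\label{pairs}
We have $\displaystyle\int_\J\frac{c_*(1_U)}{1+H}=4\varepsilon+N_1-N_1^2-2e_0e_1-\mathcal M$.
\end{prop}

\begin{proof}
We work on the fiber product of $\J$ and all $\PP\mathcal G_j$ over $X\times X$. Put $A=\prod A_j^{a_j}$, and define $B$ and $C$ in the same way. Then $F=\alpha^2A+2\alpha\beta C+\beta^2B$ has class $f=2H-\sum a_j[D_j]$. We have $1_U=1_{F\ne0}\,\phi$ with $\phi=1_{\alpha\beta\ne0}1_\Gamma$, where now $1_\Gamma=\prod1_{\Gamma_j}$. We follow the proof of Lemma~\ref{tri}.

\medskip
Step 1: points where $F$ vanishes but not all its terms do. Here $\alpha\beta\ne0$. If $[\alpha:\beta]$ is a simple root of $F$, then $\Phi_F\phi=0$. At a double root $ABC\ne0$, and up to a unit
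\[
F=z^2+\sum_ja_j\log(A_jB_j/C_j^2)+\text{constant},
\]
where $z$ is a coordinate on $\PP^1$. If $[x_j]\ne[y_j]$, the $j$-th logarithm is a coordinate independent of $D_j$. Over the isotropic diagonal, (C5) applies to $(D_j,v')\mapsto(\zeta^2D_j,\zeta v')$. In both cases $\Phi_F\phi=0$. At a non-isotropic point of the diagonal the logarithm is, in suitable coordinates, a quadratic form of rank $b_j$. So this part of $\Phi_F\phi$ is $(-1)^n$ times the indicator function of $Z\cap\{S(x)=\emptyset\}$. On the closure of this set $f=0$ and $H=L$. Its contribution to the integral is $(-1)^ne_1=N_1$.

\medskip
Step 2: points where all terms vanish. By Lemma~\ref{gram} and (C4), this part of $\Phi_F\phi$ is $1_\Gamma$ times
\begin{equation}\label{base}
1_{\alpha\beta\ne0}\Phi_A\Phi_B\Phi_C+1_{\alpha=0}\Phi_B\,(2\cdot1_{A\ne0}\Phi_C-1_{C\ne0})+1_{\beta=0}\Phi_A\,(2\cdot1_{B\ne0}\Phi_C-1_{C\ne0}).
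\end{equation}
Indeed, consider the Milnor fiber of $\alpha(\alpha A+2C)$ at a point with $\alpha=0$. Its Euler characteristic is $1$ if $C\ne0$. It is $0$ if $A=C=0$, by (C5). If $C=0\ne A$, it is $-2\Phi_C$, as one sees by completing the square.

We have $[A]=f-2[\alpha]$, $[B]=f-2[\beta]$, $[C]=f-[\alpha]-[\beta]$ and $[\alpha][\beta]=0$. By (C2) and (C3), the class $\s$ of \eqref{base} is therefore
\[
\s(1_{\alpha\beta\ne0})\prod_{g\in\{A,B,C\}}\big((1+f)\s(1_{g\ne0})-1\big)-(1+f)\,\s\big(1_{\alpha=0}1_{AC\ne0}\Phi_B+1_{\beta=0}1_{BC\ne0}\Phi_A\big).
\]
The second summand contributes zero to our integral. For on $\alpha=0$ we have $H=L'$, and $\Phi_B\ne0$ forces some $y_j$ to be isotropic. A one-parameter subgroup of $SO(V_j)$ then acts without fixed points on $\{x_j:q(x_j)\langle x_j,y_j\rangle\ne0\}$, so the pushforward to the second copy of $X$ vanishes. The case $\beta=0$ is symmetric.

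\medskip
Step 3: integration. By (C3) and the first two steps, our integral equals
\[
N_1+\sum_{I\ne\emptyset}\int\frac{(-1-f)^{|I|-1}c_*(1_I\phi)}{1+H}.
\]
The class $c_*(1_I\phi)$ is the pullback of $c_*(1_I1_\Gamma)$ from $\prod\PP\mathcal G_j$. Put $\vartheta=1+\sum a_j[D_j]$, so that $-1-f=\vartheta-2(1+H)$. Integration along $\PP^1$ sends $(-1-f)^m/(1+H)$ to $-\vartheta^m/((1+L)(1+L'))$, with an additional summand $4$ when $m=2$. This summand gives $4\chi(1_{ABC\neq0}1_\Gamma)$. Counting the fixed points of a maximal torus of $\prod SO(V_j)$, we see that it equals $4\varepsilon$. To the rest we apply Lemma~\ref{gram}. The sets $I\subseteq\{A,B\}$ give $-2e_0e_1-e_1^2$, and the sets containing $C$ give $-\mathcal M$.
\end{proof}

\section{Tangent spaces and Gram cumulants}\label{s5}

To $x_j,v_j\in V_j$ we attach the triple
\[
g_j=\big(q(x_j),\langle x_j,v_j\rangle,q(v_j)\big)\in\C^3.
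\]
There is a unique product $*$ on $\C^3$, depending polynomially on $t$, that the map
\begin{equation}\label{triple}
(g_0,g_1,g_2)\longmapsto(g_0,\ g_0+tg_1,\ g_0+2tg_1+t^2g_2)
\end{equation}
turns into coordinatewise multiplication. This map sends the triple of $x_j,v_j$ to the Gram entries of $x_j$ and $x_j+tv_j$. Hence
\begin{equation}\label{last}
q\Big(\frac{(x+tv)^\ba-x^\ba}{t}\Big)=\text{the last coordinate of }\prod_jg_j^{*a_j}.
\end{equation}
For $t=0$ the product $*$ is the convolution of moment sequences. In particular, on triples with $g_0\ne0$ the \emph{mean} $m=g_1/g_0$ and the \emph{variance} $g_2/g_0-m^2$ are additive.

The \emph{type} of a nonzero triple is the index $0$, $1$ or $2$ of its first nonzero coordinate. For $g_j$ it depends only on $x_j$ and on $v_j$ modulo $x_j$. Let $1_0,1_1,1_2$ be the indicator functions of the three types.

A linear form $\xi$ on a fiber of $\widehat T_K$ is given by its value $\xi_0$ on $x^\ba$ and by vectors $\xi_j\in V_j$, $j\in K$, with $\langle x_j,\xi_j\rangle=\xi_0$. It sends \eqref{tangent} to $\sum a_j\langle\xi_j,v_j\rangle$. For a conic constructible function $\phi$ on $\widehat T_K$ we put
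\[
\check\phi(\xi)=\chi(1_{\xi=1}\,\phi),\qquad\langle\phi\rangle=c(TX)\,\s(\check\phi).
\]
Here we identify the Chow rings of $\widehat T_K^*$ and $X$. The bundle $\widehat T_K^*$ is generated by $V^*$. So by (C2), the integral of $\phi$ over $\PP\widehat T_K$ minus the preimage of a general hyperplane of $\PP V$ is $\int\langle\phi\rangle$. If we also remove the preimage of a general hyperplane section of $X$, the integral is $\int\langle\phi\rangle/(1+L)$.

Define
\begin{gather*}
p_j^\pm=\frac{(1+L)\,c_j}{(1+L-h_j)^{b_j+1}}\sum_{i=0}^{b_j}(\pm h_j)^i(L-h_j)^{b_j-i},\\
w_j=\frac{2(-1)^{b_j}h_jc_j-L(p_j^+-p_j^-)}{1+2L-2h_j},\qquad u_j=p_j^--p_j^+-w_j.
\end{gather*}
For a conic function $\phi_j$ on the bundle with fibers $V_j/x_j$, let $\hat\phi_j(\xi_j)=\chi(1_{\xi_j=0}\phi_j)-\chi(1_{\xi_j=1}\phi_j)$. This is a function on $\Omega_{\PP V_j}\otimes L$. By its \emph{class} we mean $(1+h_j)^{b_j+1}\s(\hat\phi_j)$.

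\begin{lem}\label{four}
The functions
\[
\mathbf p_j^-=\hat1_0,\qquad\mathbf p_j^+=\hat1_0-\hat1_1,\qquad\mathbf w_j=\hat1_1-\hat1_2,\qquad\mathbf u_j=\hat1_2
\]
have classes $p_j^-,p_j^+,w_j,u_j$. Suppose that $\phi$ is a linear combination of products $\prod_{j\in K}\phi_j$ and vanishes for $v=0$. Then $\check\phi$ is $-1_{\xi_0=0}$ times the same combination of the products $\prod\hat\phi_j$.
\end{lem}

\begin{proof}
Consider a quadratic form of rank $r\geq1$ and a linear form $\xi$. Projecting along the kernel shows:
\begin{itemize}
\item[$(\dagger)$] the complement of the quadric in $\{\xi=1\}$ has Euler characteristic $(-1)^{r-1}$ if $\xi$ kills the kernel and is not isotropic for the dual form, and $0$ otherwise.
\end{itemize}
Dropping the index $j$, we obtain
\[
\hat1_0=1_{x\notin Q,\ \xi=0},\qquad\hat1_1=-1_{x\in Q,\ \xi\in\C^*x},\qquad\hat1_2=(-1)^{b-1}1_{x\in Q,\ q(\xi)\ne0}.
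\]
The zero section of a bundle $\mathcal E$ has $\s=c_{\rm top}(\mathcal E)/c(\mathcal E)$. By the Euler sequence, $\hat1_0$ has class $p^-$. By the conormal sequence of $Q$, the set $\{x\in Q,\ \xi\in\C x\}$ has class $(1+L-2h)(p^+-p^-)$. Removing $\xi=0$ divides this by $1+L-2h$. Finally, over $Q$ the form $q(\xi)$ has rank $b-1$ and class $2L-2h$, and it is singular along $\xi\in\C x$. By (C3), $\hat1_2$ has class
\[
\frac{2(-1)^{b-1}hc-(1+L-2h)(p^+-p^-)}{1+2L-2h}=u.
\]
For the last claim, scaling gives $\chi(1_{\xi=0}\phi)=\phi(0)=0$. Now use the multiplicativity in (C4). The line $\C x^\ba$ contributes the factor $1_{\xi_0=0}$.
\end{proof}

For $K\subseteq[k]$ we define the following class. All indices inside the brackets range over $K$.
\begin{multline}\label{tK}
t_K=\prod_{j\notin K}c_j\,\Bigg[\frac{(-1)^{b(K)}\prod c_j}{1+2L}+\frac{L\prod(p_j^+-w_j)}{(1+L)(1+2L)}
+\sum_{a_j=1}\frac{2w_j\prod_{i\ne j}p_i^+-Lu_j\prod_{i\ne j}p_i^-}{1+L}\\
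-\frac L{1+L}\sum_{S\subseteq K,\ a(S)=2}\ \prod_{j\in S}(p_j^--p_j^+)\prod_{i\notin S}p_i^-\Bigg].
\end{multline}

\begin{prop}\label{tan}
On $\widehat T_K$ we have $\langle1_{q\ne0}\rangle=t_K$. In particular $\e(\mathbf t_K)=\int t_K$. The points $x$ with $a(S(x))\ge2$ contribute exactly the last sum in \eqref{tK}.
\end{prop}

\begin{proof}
All functions below are multiplied by $\prod_{j\notin K}1_{x_j\notin Q_j}$. This accounts for the first factor of $t_K$, and we suppress it.

\medskip
Step 1: the transform. Let $S=S(x)$. We read off $q$ from \eqref{last} and apply $(\dagger)$. If $S=\emptyset$, then $q$ is nondegenerate, and its dual form is proportional to
\[
\mathcal N=\xi_0^2+\sum_{j\in K}a_j\big(q(x_j)q(\xi_j)-\xi_0^2\big),\qquad[\mathcal N]=2L.
\]
If $S=\{j\}$ and $a_j=1$, then $q$ has rank $b_j+1$. The form $\xi$ kills its kernel exactly when $\xi_i\in\C x_i$ for all $i\ne j$, and the dual form is then $q(\xi_j)$. If $a(S)=2$, then $q$ is proportional to $\prod_{j\in S}\langle x_j,v_j\rangle^{a_j}$, and Lemma~\ref{four} gives the last sum in \eqref{tK}. If $a(S)\ge3$, then $q=0$. Thus the part of the transform with $a(S)\le1$ is
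\begin{equation}\label{step1}
(-1)^{b(K)}1_{S=\emptyset}1_{\mathcal N\ne0}+\sum_{a_j=1}\Big(\mathbf y_j-1_{\xi_0=0}\,\mathbf u_j\prod_{i\ne j}\mathbf p_i^-\Big),
\end{equation}
where $\mathbf y_j$ is $(-1)^{b_j}$ times the indicator function of
\[
\{\xi_0\ne0,\quad x_j\in Q_j,\quad q(\xi_j)\ne0,\quad\xi_i\in\C x_i\text{ for }i\ne j\}.
\]

\medskip
Step 2: the vanishing function $\Phi=\Phi_{\mathcal N}1_{S=\emptyset}$. Fix a point, with isotropic set $S$. For $j\in S$ we use $SO(V_j)$ to write nearby points as $x_j=(1,0,q_j)$ and $\xi_j=(\theta_j,\xi_j',2\xi_0-q_j\theta_j)$. Then
\[
q(\xi_j)=2\theta_j\xi_0-q_j\theta_j^2+q'(\xi_j'),\qquad
\mathcal N=(1-a(S))\xi_0^2+\sum_{j\in S}a_jq_j\,q(\xi_j)+\mathcal N',
\]
where $\mathcal N'$ is a nondegenerate form in the components of the $\xi_i$, $i\notin S$, orthogonal to $x_i$. For $\Phi\ne0$ these components must vanish. There are further restrictions for each $j\in S$. If $\xi_j=0$, then (C5) applies with weights $(2,-2,-1)$ on $(q_j,\theta_j,\xi_j')$. If $q(\xi_j)=0$ and $(\xi_0,\xi_j')\ne0$, then $q(\xi_j)$ is a coordinate, and (C5) applies with opposite weights on $q_j$ and $q(\xi_j)$. So we may assume that $S=S_1\sqcup S_2$, where $\xi_j\in\C^*x_j$ on $S_1$ and $q(\xi_j)\ne0$ on $S_2$. For $j\in S_2$ the summand $a_jq_jq(\xi_j)$ is a coordinate on a punctured line, and it contributes the factor $-1$ to $-\Phi$.

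If $\xi_0\ne0$, then $S_1=\emptyset$, and $\mathcal N=0$ forces $a(S)=1$. This gives $(-1)^{b(K)}\Phi=\sum\mathbf y_j$.

If $\xi_0=0$, put $z_j=q_j\theta_j$ for $j\in S_1$ and rescale $\xi_j'$. The $j$-th summand becomes $a_j(2\xi_0z_j-z_j^2)+z_jq'(\xi_j')$, so $\mathcal N$ is weighted homogeneous. As $z_j\ne0$, integrating out $\xi_j'$ multiplies $-\Phi$ by $(-1)^{b_j-1}$. What remains is a quadratic form on $\C\times(\C^*)^{S_1}$. On the coordinate subspace indexed by $S'\subseteq S_1$ it equals
\[
\big(1-a(S\setminus S')\big)\xi_0^2-\sum_{j\in S'}a_j(z_j-\xi_0)^2.
\]
Its rank is $|S'|$ if $a(S\setminus S')=1$, and $|S'|+1$ otherwise. Inclusion and exclusion gives
\[
(-1)^{b(K)}\Phi=(-1)^{b(S_2)+|S_2|}\Big(2^{|S_1|}-2\,\#\{S'\subseteq S_1:a(S\setminus S')=1\}\Big).
\]
Altogether,
\begin{equation}\label{step2}
(-1)^{b(K)}\Phi=\sum_{a_j=1}\mathbf y_j+1_{\xi_0=0}\Big(\prod(\mathbf p_j^+-\mathbf w_j)+2\sum_{a_j=1}\mathbf w_j\prod_{i\ne j}\mathbf p_i^+\Big).
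\end{equation}

\medskip
Step 3: the class of $\mathbf y_j$. The Milnor fiber of $\xi_0$ on the support of $\mathbf y_j$ is a product over the factors. A factor $i\ne j$ is given near $Q_i$ by $\xi_i'=0$ and $q_i\theta_i=\xi_0$, and it contributes $\mathbf p_i^+$. The factor $j$ is given by $q_j=0$ and $2\theta_j\xi_0+q'(\xi_j')\ne0$. It contributes $1$ where $q'(\xi_j')\ne0$, it contributes $(-1)^{b_j-1}$ where $\xi_j\in\C^*x_j$, and it contributes $0$ elsewhere. Hence $\Psi_{\xi_0}\mathbf y_j=1_{\xi_0=0}\mathbf w_j\prod_{i\ne j}\mathbf p_i^+$, and (C3) gives
\[
L\,c(TX)\,\s(\mathbf y_j)=\frac L{1+L}\,w_j\prod_{i\ne j}p_i^+.
\]
We may cancel $L$. Indeed, the same computation works on $X\times\PP^r$ with $\widehat T_K^*$ and $L$ twisted by $\mathcal O_{\PP^r}(1)$. For $r>n$, multiplication by the twisted $L$ is injective in degrees up to $n$, and we restrict to $X$ by (C2).

Now apply (C3) to $\mathcal N$, and insert \eqref{step2} into \eqref{step1}. The result is \eqref{tK}.
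\end{proof}

\section{Colliding summands}\label{s6}

The blow-up $\widetilde\J$ of $\J$ along $Z$ has exceptional divisor $E=\PP\widehat T_{[k]}$. The sum map extends to a morphism $\widetilde\J\to\sigma$ with hyperplane class $H-E$. In this section we compute the nearby function $\Psi_E1_U$. We use the variables $(t,x,v)$ of \eqref{last}, which define a smooth map to $\widetilde\J$ under which $E$ pulls back to $t=0$.

Consider the flag $\PP^0\subset\PP^1\subset\PP^2$ of triples given by $g_1=g_2=0$ and by $g_2=0$. For $\tau\in\{0,1,2\}^k$ put $\PP^\tau=\prod\PP^{\tau_j}$, $|\tau|=\sum\tau_j$ and $a(\tau)=\sum_{\tau_j>0}a_j$. The points of $\PP^\tau$ of a given type $\tau'\le\tau$ form an affine space, and exactly one point has type $\tau$. Let $z_j$ be the hyperplane classes, let $f=\sum a_jz_j$, and put
\begin{equation}\label{chitau}
\chi_\tau=\sum_{r=1}^3\binom3r\int_{\PP^\tau}(-1-f)^{r-1}\prod_j(1+z_j)^{\tau_j+1-r}.
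\end{equation}
Let $N$ be a smooth germ on which $t$ is a coordinate, and let $e:N\to\{1\}\times\C^2$ be holomorphic. On $N\times\PP^\tau$ let $F$ be the last coordinate of $e*\prod g_j^{*a_j}$. Below $[\,\cdot\,]$ denotes the truth value of a statement.

\begin{lem}\label{mob}
If $a(\tau)\ge2$, the value of $\Psi_t1_{F\ne0}$ at the point of type $\tau$ is a number $\psi(\tau)$ independent of $N$ and $e$. Put $\psi(\tau)=0$ if $a(\tau)\le1$. Then for every $\tau$,
\begin{equation}\label{sum}
\sum_{\tau'\le\tau}\psi(\tau')=\chi_\tau-(-1)^{|\tau|}[\max\tau\le1]-\sum_{a_j=1}\big([\tau_j=2]+2\,[\tau_j=|\tau|=1]\big).
\end{equation}
\end{lem}

\begin{proof}
If $a(\tau)\le1$, then $\chi_\tau=1$ and both sides vanish. Assume $a(\tau)\ge2$ and use induction on $|\tau|$.

At any point of type $\tau'$ the germ has the form considered in the lemma for $\tau'$, after enlarging $N$. Indeed, factors of type $0$ are absorbed into $e$. Near a point of type $1$ in $\PP^2$ we may use coordinates $(g_0,c)\mapsto(g_0,1,0)*(1,c,0)$, and absorb the second factor into $e$. So induction applies to all $\tau'<\tau$ with $a(\tau')\ge2$.

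Let $\Xi$ be the pushforward of $1_{F\ne0}$ to $N$. By properness, the integral of $\Psi_t1_{F\ne0}$ over the central fiber is $\Psi_t\Xi$. For $t\ne0$, the coordinates \eqref{triple} turn $t^2F$ into a trinomial $e_AA-2e_CC+e_BB$ as in Lemma~\ref{tri}, with coefficients $e_A,e_B,e_C=1+O(t)$. Let $F_0$ be the restriction of $F$ to the central fiber. Away from the singular points of $\{F_0=0\}$ we have $\Psi_t1_{F\ne0}=1_{F_0\ne0}$.

Consider first the types with $a(\tau')=1$, say with $\tau_j'>0$. If $\tau_j'=2$, then $F_0=1$ on the stratum, which contributes $1$. If $\tau_j'=1$, then $F_0$ is a nonconstant affine function of the means of the other factors, and the stratum contributes $0$.

\medskip
Case I. Some $\tau_j$ equals $2$.

The torus of this factor scales the three terms independently, so the trinomial has no singular zero outside $\{A=B=C=0\}$. By Lemma~\ref{tri}, $\Xi=\chi_\tau$ for $t\ne0$. On the stratum of type $0$, the function $F_0$ is affine and nonconstant in the $j$-th variance, so this stratum contributes $0$. This proves \eqref{sum}.

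\medskip
Case II. All $\tau_j$ are at most $1$.

On the stratum of type $0$, the function $F_0$ is a quadratic polynomial in the means $m_j$, with leading form $(\sum a_jm_j)^2-\sum a_jm_j^2$. This form is nondegenerate because $a(\tau)\ne1$. By the Morse lemma with parameters, near the critical point of $F_0$ we have $F=\Delta+(\text{sum of }|\tau|\text{ squares})$, for a function $\Delta$ on $N$. Hence the stratum contributes $(-1)^{|\tau|}\Psi_t1_{\Delta\ne0}$.

We claim that for small $t\ne0$ the only possible singular zero outside $\{A=B=C=0\}$ is this node. Suppose that exactly one term vanishes at a zero of $F$. Since $a(\tau)\ge2$, that term has zero derivative along some factor $\PP^1$, while the ratio of the other two terms does not. So the zero is smooth. If no term vanishes, write the image of $g_j$ under \eqref{triple} as $(1-\theta_j:1:1+\theta_j)$. At a singular zero all $\theta_j$ have a common value $\theta$, and
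\[
e_A(1-\theta)^{a(\tau)-1}=e_C=e_B(1+\theta)^{a(\tau)-1}.
\]
Taking absolute values shows that $\theta$ is small, and then that $\theta=O(t)$. So the means stay bounded as $t\to0$, which proves the claim.

Lemma~\ref{tri} now gives $\Xi=\chi_\tau-(-1)^{|\tau|}+(-1)^{|\tau|}1_{\Delta\ne0}$ for $t\ne0$. The terms with $\Delta$ cancel, and \eqref{sum} follows.

In both cases \eqref{sum} determines the value at the point of type $\tau$, independently of $N$ and $e$.
\end{proof}

Define
\[
\Theta=\Big(1+\frac{d}{dz}\Big)^2\prod_{j=1}^k\Big(p_j^+-w_j+a_jw_jz+\tfrac12a_j^2u_jz^2\Big)\Big|_{z=0}.
\]

\begin{prop}\label{col}
We have
\[
\langle\Psi_E1_U\rangle=\frac{(-1)^n\prod c_j+2L\prod(p_j^+-w_j)}{1+2L}-\frac{L\,\Theta}{1+L}+2\sum_{a_j=1}w_j\prod_{i\ne j}p_i^+.
\]
\end{prop}

\begin{proof}
Consider a point of $E$. If some $g_j$ is zero, then $x_j$ and $v_j$ span a totally isotropic subspace. It is the fixed space of a one-parameter group of similitudes of $V_j$, so $\Psi_E1_U=0$ by (C5). Otherwise the point has a type $\tau$. If $a(\tau)\le1$, the hypersurface $\{q=0\}\subset E$ is smooth there, and $\Psi_E1_U=1_{q\ne0}$. If $a(\tau)\ge2$, then $x_j$ and $v_j$ are independent whenever $\tau_j>0$. The entries of these $g_j$ are then local coordinates, and Lemma~\ref{mob} applies. Hence
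\[
\Psi_E1_U=1_{q\ne0}\,1_{a(S(x))\le1}+\psi,
\]
where $\psi$ is extended by zero to the points without a type.

By M\"obius inversion, $\psi$ is the sum over $\tau$ of the right side of \eqref{sum} multiplied by $\prod_j\epsilon_{\tau_j}$, where $(\epsilon_0,\epsilon_1,\epsilon_2)=(1_0-1_1,\,1_1-1_2,\,1_2)$. By Lemma~\ref{four}, we obtain $\langle\psi\rangle$ by replacing these functions with $(p_j^+,w_j,u_j)$ and multiplying by $-L/(1+L)$.

In the term $r=3$ of \eqref{chitau}, summing over $\tau$ replaces $1,z_j,z_j^2$ with $p_j^+-w_j,\ w_j,\ u_j$. The result is $\Theta$. In the terms $r\le2$, every $j$ contributes a linear combination of $p_j^+$ and $p_j^-$. These classes start in degree $b_j$, so such products are killed by $L$. For the same reason the last sum in \eqref{tK} vanishes when $K=[k]$. Therefore
\[
\langle\Psi_E1_U\rangle=t_{[k]}-\frac L{1+L}\Big(\Theta-\prod(p_j^+-w_j)-\sum_{a_j=1}\big(u_j\prod_{i\ne j}p_i^-+2w_j\prod_{i\ne j}p_i^+\big)\Big),
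\]
which simplifies to the stated class.
\end{proof}

\section{The Euclidean distance degree of the secant variety}\label{s7}

The last ingredient of the formula is the number
\begin{multline}\label{D}
\mathcal D=\int\frac1{1+L}\Bigg[\frac{(-1)^n(3+2L)\prod c_j+4L\prod(p_j^+-w_j)}{1+2L}-\frac{L\,\Theta}{1+L}\\
+\sum_{a_j=1}\Big(6w_j\prod_{i\ne j}p_i^+-2Lu_j\prod_{i\ne j}p_i^-\Big)\Bigg].
\end{multline}

\begin{thm}\label{main}
Let $a_1+\dots+a_k\ge3$. The number $N_2$ of critical rank two approximations of a general tensor in $\bigotimes_j\Sym^{a_j}\C^{b_j+1}$ is given by
\[
2N_2=N_1^2+\mathcal M-\mathcal D+\big(3(-1)^\delta-1+2(-1)^n\delta\big)N_1-4\varepsilon+\mathcal R,
\]
where $\mathcal M$ and $\mathcal D$ are defined in \eqref{M} and \eqref{D}, and
\[
N_1=(-1)^n\int\frac{\prod c_j}{1+L},\qquad
\mathcal R=\sum_{a(K)=2}\mu_K\Big(\int t_K-(-1)^n\lambda_KN_1\Big).
\]
\end{thm}

\begin{proof}
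We regard $U$ as a subset of $\widetilde\J$. Since $H|_E=L$, (C2) and (C3) give
\begin{align*}
\e(\mathbf j)=\int_{\widetilde\J}\frac{c_*(1_U)}{1+H-E}
&=\int_{\widetilde\J}\frac{c_*(1_U)}{1+H}+\int_{\widetilde\J}\frac{E\,c_*(1_U)}{(1+H)(1+H-E)}\\
&=\int_\J\frac{c_*(1_U)}{1+H}+\int\frac{\langle\Psi_E1_U\rangle}{1+L}.
\end{align*}
By Propositions~\ref{tan} and~\ref{col}, the last integral plus $2\e(\mathbf t_{[k]})$ equals $\mathcal D$. With Proposition~\ref{pairs} we obtain
\[
\e(\mathbf j+2\mathbf t_{[k]})=4\varepsilon+N_1-N_1^2-2e_0e_1-\mathcal M+\mathcal D.
\]
Now apply $\e$ to Proposition~\ref{dec} and use Theorem~\ref{mrw}. The terms $2e_0e_1$ cancel, and the formula follows.
\end{proof}

\begin{exm}
The theorem gives the following values.
\[
\begin{array}{cc|ccccc|c}
\ba&\mathbf b&N_1&\mathcal M&\mathcal D&\delta&\mathcal R&N_2\\\hline
(1,1,1)&(1,1,1)&6&44&114&0&24&1\\
(1,1,1)&(1,1,2)&8&156&240&0&10&3\\
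(2,1)&(1,2)&4&18&4&1&0&3\\
(1,1,1,1)&(1,1,1,1)&24&1184&1224&0&-96&244
\end{array}
\]
The first three rows can be checked independently. In the first, $\sigma$ fills the ambient space. In the next two, it is the variety of $4\times3$, respectively $3\times3$, matrices of rank at most two, so $N_2=\binom32$.
\end{exm}

We next turn to symmetric tensors. The following is the rank two counterpart of the count in \cite{CS}.

\begin{cor}\label{sym}
Consider forms of degree $d\ge3$ in $b+1$ variables. Put $r=d-1$ and $n_i=1+r+\dots+r^i$, so that $N_1=n_b$. Then
\[
2N_2=n_b^2+3n_b+4\sum_{i=0}^bn_i^2-R_b,
\]
where $R_b$ is the coefficient of $z^b$ in
\[
\frac4{1-z^2}+\frac{2z(d+1-rz)^2}{(1+z)(1-z)^2(1-rz)^2}+\frac{4(1-(d-3)z)(1-rz)+2dr^2z^2}{(1-z)(1-rz)^2(1-(2d-3)z)}.
\]
In particular, $N_2/N_1^2\to(5r^2-1)/(2r^2-2)$ as $b\to\infty$.
\end{cor}

\begin{proof}
Here $\delta=\mathcal R=0$. For any series $g$, the number $(-1)^b\int(1+h)^{b+1}g(h)$ is the coefficient of $z^b$ in $g(-z/(1+z))/(1+z)^2$. Under this substitution $1+h+h'$ becomes $(1-zz')/((1+z)(1+z'))$. Hence the terms of $\mathcal M$ with $\gamma$ give $4\sum n_i^2$. The term with $\eta$ gives minus the second fraction, and $4\varepsilon$ gives the first.

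In $\mathcal D$ we have $Lp^\pm=0$. So we may replace $w$ by $2(-1)^bhc/(1+2rh)$ and $\Theta$ by $-r^2w$. It follows that $\mathcal D+N_1$ is the coefficient of $z^b$ in
\[
\frac4{(1-z)(1-(2d-1)z)}+\frac{2dz^2}{(1-z)(1-rz)(1-(2d-3)z)}\Big(\frac{r^2}{1-rz}-\frac4{1-(2d-1)z}\Big),
\]
which equals the third fraction. The limit follows because $2d-3<r^2$.
\end{proof}

\begin{exm}
For binary and ternary forms we obtain
\[
N_2=\tfrac12(3d^2-9d+2)\qquad\text{and}\qquad N_2=\tfrac12(5d^4-16d^3+8d^2+d+2).
\]
These give $7,16,28,43$ for binary forms of degrees $4,\dots,7$, and $195$ for ternary quartics, in agreement with the computations in \cite{OSS}.
\end{exm}

\begin{cor}\label{qubit}
Let $s_m^\pm=m!\sum_{i=0}^m(\pm1)^i/i!$. For $2\times\cdots\times2$ tensors of order $k\ge5$,
\[
2N_2=(k!)^2-(2^{k+2}-15)\,k!+\sum_{m+r=k}\binom km\Big((s_m^-)^2+2s_m^-s_m^++(-1)^r(4r^2+2r+1)(s_m^+)^2\Big).
\]
For $k=5$ this gives $N_2=20636$.
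\end{cor}

\begin{proof}
Here $N_1=k!$ and $\delta=\varepsilon=\mathcal R=0$. We have $c_j=1$ and $u_j=0$, while $p_j^+$ and $w_j$ have lowest terms $L$ and $-2h_j$. Hence $\mathcal D=(2^{k+2}-1)k!-12\,k!$.

To evaluate $\mathcal M$, write $1/(1+L)=\int_0^\infty e^{-x(1+L)}dx$, and use a second variable $y$ for $L'$. Then $\gamma_j$ contributes $(x+1)(y+1)+1$, and $\eta_j$ contributes $-2$. Multiplication by $\rho$ replaces $x+1$ with $x-1$, and similarly for $\rho'$. We conclude using $\int_0^\infty(x\pm1)^me^{-x}dx=s_m^\pm$ and $\sum_i\binom ri(-2)^i(1+i)^2=(-1)^r(4r^2+2r+1)$.
\end{proof}

Our proof uses rank two in two places: the secant variety has toric charts, and the squared norm of a sum is a trinomial. Neither argument extends directly to higher rank.

\begin{question}
What is the ED degree of the third secant variety of a Segre--Veronese variety?
\end{question}

\end{document}
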